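\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Near-unimodality of genus sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $a_g(G)$ count the $2$-cell embeddings of a connected graph $G$ with $m$ edges in the orientable surface of genus $g$. Having disproved the log-concavity conjecture of Gross, Robbins, and Tucker, Mohar conjectured that this sequence is always unimodal. We prove his conjecture for every graph up to a polylogarithmic factor: if $i<j<k$, then $a_j(G)\ge(\log m)^{-C}\min\{a_i(G),a_k(G)\}$, where $C$ is an absolute constant. For nonorientable surfaces we obtain exact inequalities: the nonorientable genus sequence of every graph is unimodal apart from its last $(\log m)^C$ terms. The exact orientable conjecture remains open.
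\end{abstract}

\section{Introduction}

A connected graph $G$ has finitely many $2$-cell embeddings in orientable surfaces, one for each rotation system. Sorting them by genus gives the \emph{genus sequence} $(a_g(G))_{g\ge0}$, introduced by Gross and Furst \cite{GrFu87}. By Duke's interpolation theorem \cite{Du66}, its nonzero terms are consecutive. Much of the later work has aimed at a quantitative statement about its shape that would also hold for all graphs.

For 35 years the candidate was log-concavity, conjectured by Gross, Robbins, and Tucker \cite{GRT89}. Mohar \cite{Mo24} showed that log-concavity can fail at arbitrarily many terms, and by a factor that is exponential in the size of the graph. He proposed the following replacement.

\begin{conjecture}[Mohar, 2024]\label{conj:unimodal}
For every connected graph $G$, the sequence $(a_g(G))_{g\ge0}$ is unimodal.
\end{conjecture}

The conjecture has been verified for special families, such as bouquets \cite{GRT89}, wheels \cite{CY26a}, and the other families listed in \cite{Mo24}. Normal limit laws have been proved for several recursively defined families \cite{ZPC21,CFGZ25}. These results rely on formulas or recurrences that an arbitrary graph does not have. Nor is there a zero-free region to work with: Chen and Yang \cite{CY26b} showed that the zeros of genus polynomials are dense in the complex plane, even for outerplanar graphs of maximum degree 3.

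The two main results of this paper make no assumption on the graph. The first one says that Conjecture \ref{conj:unimodal}, in contrast to log-concavity, can never fail by much. A more precise form is Theorem \ref{thm:main}, which includes a local limit theorem.

\begin{theorem}\label{thm:weak}
There is a constant $C$ such that for every connected graph $G$ with $m\ge3$ edges and all $i<j<k$,
$$a_j(G)\ge(\log m)^{-C}\min\{a_i(G),a_k(G)\}.$$
\end{theorem}

Mohar observed that his counterexamples have nonorientable analogues, so unimodality is the natural question there as well. Let $\tilde a_g(G)$ be the number of embeddings of $G$ in the nonorientable surface of genus $g$, and let $e_g(G)$ be the number of all embeddings of Euler genus $g$ (see \cite{ChGr18}). Both sequences end at the cycle rank $\beta=|E(G)|-|V(G)|+1$. Here no factor is lost.

\begin{theorem}\label{thm:nonor}
There is a constant $C$ such that for every connected graph $G$ with $m\ge3$ edges, the sequences $\tilde a_g(G)$ and $e_g(G)$, for $g\le\beta-(\log m)^C$, are unimodal.
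\end{theorem}

Far from the mean, the terms are much too small to be seen by a limit theorem. We reach them by a stopping argument. To compare the terms near a given index, we expose a random embedding step by step, and stop when the conditional mean comes close to that index. The question then becomes one about the central terms of a partially specified embedding. For these we need estimates that are uniform over all partial specifications.

The estimates use several known ideas. Tracing a face gives a martingale, just as exploring a percolation cluster does in the method of Aizenman, Kesten, and Newman \cite{AKN87}, in the form given to it by Hutchcroft \cite{Hu20}. Our normal approximation is a Lindeberg argument for martingales, as in \cite{Bo82}. Deriving a local limit theorem from the concentration of up and down rates is an idea of R\"ollin and Ross \cite{RR15}; in our setting it is made possible by the exact identity (\ref{eq:flux}). Lemma \ref{lem:terminal} is a version of the expansion of the Martin polynomial with nonnegative coefficients \cite{Ma77,LV83}.

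Our terminology is that of \cite{MT01}. Graphs are connected and may have loops and multiple edges, a \emph{dart} is an end of an edge, and logarithms are natural. We fix a spanning tree $T$ of $G$ and count embeddings as pairs consisting of a rotation system and a signature that is positive on $T$. Such an embedding is orientable if and only if all signs are positive. If it has $F$ faces, then its Euler genus is $\beta+1-F$.

\section{Genus sequences have no deep valleys}

Let $X$ be the genus of a uniformly random orientable embedding of $G$, let $\mu$ be its mean, and let $\sigma^2$ be its variance.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every graph $G$ with $m\ge3$ edges.
\begin{itemize}
\item[(a)] If $\mu\le j\le k$ or $k\le j\le\mu$, then $a_k(G)\le(\log m)^C a_j(G)$.
\item[(b)] If $\sigma\ge1$, then for every integer $j$,
$$\Bigl|\P(X=j)-\frac{1}{\sqrt{2\pi}\,\sigma}e^{-(j-\mu)^2/2\sigma^2}\Bigr|\le(\log m)^C\sigma^{-10/9}.$$
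\end{itemize}
\end{theorem}

Part (a) implies Theorem \ref{thm:weak}. Part (b) shows that the loss is only a factor $1+o(1)$ within a bounded number of standard deviations from the mean, once $\sigma$ exceeds a suitable power of $\log m$.

The proof needs a model of faces in which all choices are binary and local. A \emph{switch system} consists of a set of \emph{ports}, a perfect matching of the ports whose edges are called \emph{wires}, and a partition of the ports into $n\ge3$ \emph{switches} of size 4 or 6. Each switch $v$ has two perfect matchings of its ports, possibly equal, and its \emph{state} $\eps_v\in\{\pm1\}$ selects one of them. The states are independent and uniform. The wires and the selected matchings form disjoint cycles, which we call \emph{circuits}. Let $F$ be the number of circuits, with mean $M$ and variance $V$, and let $N_v\in\{1,2,3\}$ be the number of circuits that meet $v$. The system is \emph{even} if the parity of $F$ is constant. We will repeatedly use the following fact:
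\begin{equation}\label{eq:local}
\text{the circuits that miss $v$ do not depend on $\eps_v$.}
\end{equation}
We write $x\preceq y$ if $x\le(\log n)^Cy$ for an absolute constant $C$. For graphs we use the same notation with $m$ in place of $n$.

A \emph{restriction} $\eta$ fixes the states of some switches and leaves the others \emph{free}. A subscript $\eta$ denotes conditioning on it. For a function $f$ of the states, let $\nabla_\eta f$ be the vector of the numbers $\E_\eta[\eps_vf]$, where $v$ runs over the free switches. Bessel's inequality gives $\|\nabla_\eta f\|^2\le\Var_\eta f$. Expose the switches in a uniformly random order, and let $\eta_r$ be the restriction seen when $r$ of them are still free. Exposing $v$ changes the conditional mean of $f$ by $\eps_v(\nabla_{\eta_r}f)_v$, so
\begin{equation}\label{eq:var}
\Var f=\sum_{r=1}^n\frac1r\,\E\|\nabla_{\eta_r}f\|^2 .
\end{equation}
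The same formula holds when we start from any restriction.

Let $c$ be a unit vector supported on the free switches of $\eta$. For a set $\cS$ of circuits, let $h(\cS)$ be the sum of $c_v\eps_v$ over the switches that are met by at least one circuit in $\cS$. For a single circuit $W$ we write $h(W)$. Define
$$L=\sum_vc_v\eps_v,\qquad H=\sum_Wh(W)=\sum_vc_v\eps_vN_v .$$

\begin{lemma}\label{lem:trace}
There is an absolute constant $C_0\ge1$ such that $\E_\eta\sum_Wh(W)^2\le C_0\log n$. Moreover, $\E_\eta\max_\cS h(\cS)^2\preceq M_\eta$.
\end{lemma}

\begin{proof}
Fix a sequence of $k$ ports and trace the circuits through them, looking at the state of a switch only when the switch is first reached. Let $A$ be the sum of $c_v\eps_v$, and let $Q\le1$ be the sum of $c_v^2$, over the switches reached. Since $\cosh x\le e^{x^2/2}$, the usual supermartingale gives $\E_\eta e^{tA-t^2Q/2}\le1$ for all real $t$. We average this over a normal $t$ with mean $0$ and variance $s$, as in the method of mixtures \cite{DKL04}. Using $Q\le1$, we obtain
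\begin{equation}\label{eq:mix}
\E_\eta\exp\Bigl(\frac{A^2}{2(Q+1/s)}\Bigr)\le\sqrt{1+s}.
\end{equation}

Take $k=1$ and $s=n$. Let $Q_W$ be the value of $Q$ for the circuit $W$, and let $\lambda=\max_Wh(W)^2/(Q_W+1/n)$. Summing (\ref{eq:mix}) over the ports gives $\E_\eta e^{\lambda/2}\le6n\sqrt{n+1}$, so $\E_\eta\lambda=O(\log n)$. Each switch meets at most three circuits, so $\sum_W(Q_W+1/n)\le6$. Hence $\sum_Wh(W)^2\le6\lambda$, which proves the first bound.

For the second bound take $s=1$, so that $\E_\eta e^{A^2/4}\le\sqrt2$. Let $\xi$ be the sum of $(12n)^{-k}e^{A^2/4}$ over all $k\ge1$ and all sequences of $k$ ports. Then $\E_\eta\xi\le\sqrt2$. Every nonempty set $\cS$ arises from a sequence of $|\cS|\le F$ ports, so $h(\cS)^2\le4F\log(12n)+4\log\xi$. Now take expectations and use $F\ge1$.
\end{proof}

The point of the next lemma is that the fluctuations of $H$ are small no matter how many circuits there are.

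\begin{lemma}\label{lem:variance}
We have $\|\nabla_\eta F\|^2\le C_0M_\eta\log n$ and $V_\eta\preceq M_\eta$. Moreover,
$$\E_\eta H=\langle c,\nabla_\eta F\rangle\qquad\text{and}\qquad\Var_\eta H\preceq1.$$
\end{lemma}

\begin{proof}
Consider any function $f=\sum_Ww(W)$, where $w(W)$ depends only on the circuit $W$ and on the states of the switches that it meets. By (\ref{eq:local}), the circuits missing $v$ contribute nothing to $\E_\eta[\eps_vf]$. Therefore
$$\langle c,\nabla_\eta f\rangle=\E_\eta\sum_Ww(W)h(W).$$
This holds for every unit vector $c$, so Lemma \ref{lem:trace} and the Cauchy--Schwarz inequality give
$$\|\nabla_\eta f\|^2\le C_0\log n\cdot\E_\eta\sum_Ww(W)^2 .$$
Applying this in all further restrictions and using (\ref{eq:var}), we get $\Var_\eta f\preceq\E_\eta\sum_Ww(W)^2$. The choice $w=1$ proves the first three statements. The choice $w=h$, together with Lemma \ref{lem:trace}, proves the last one.
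\end{proof}

We now follow the conditional mean $M_r$ and the conditional variance $V_r$ of $F$ given $\eta_r$. Put $B_\eta=\nabla_\eta(F-M_\eta)^2$. If $v$ is the switch exposed after $\eta_r$, let $x_r=(\nabla_{\eta_r}F)_v$ and $y_r=(B_{\eta_r})_v$. Then
\begin{equation}\label{eq:steps}
M_{r-1}=M_r+\eps_vx_r,\qquad V_{r-1}=V_r-x_r^2+\eps_vy_r .
\end{equation}
Note that $|x_r|\le1$ and $\sum_r\E x_r^2=V$. Since both possible values of $V_{r-1}$ are nonnegative, $|y_r|\le V_r-x_r^2$.

\begin{lemma}\label{lem:fourier}
Let $\rho=V$ if the system is even, and let $\rho=M$ otherwise. Then $\sum_r\E y_r^2\preceq\rho$, and for $|\theta|\le\pi$,
$$\bigl|\E e^{i\theta F}-e^{i\theta M-\theta^2V/2}\bigr|\preceq\rho|\theta|^3 .$$
\end{lemma}

\begin{proof}
By (\ref{eq:local}), subtracting $(F-N_v-M_\eta)^2$ from $(F-M_\eta)^2$ does not change its correlation with $\eps_v$. Hence, for every unit vector $c$,
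$$\langle c,B_\eta\rangle=2\Cov_\eta(H,F)-\sum_vc_v\E_\eta[\eps_vN_v^2].$$
By Lemma \ref{lem:variance}, the first term is $\preceq\sqrt{V_\eta}$ in absolute value.

In an even system, the two values that $N_v$ takes when $v$ is flipped are either equal or are $1$ and $3$. Thus $\E_\eta[\eps_vN_v^2]=4(\nabla_\eta F)_v$, and $\|B_\eta\|^2\preceq V_\eta$.

In general, we write $N^2$, for $N\in\{1,2,3\}$, as a linear combination of $1$, $N$ and $1-2^{-N}$. The constant contributes $0$, and $N$ contributes a multiple of $\langle c,\nabla_\eta F\rangle$. The sum $\sum_vc_v\eps_v(1-2^{-N_v})$ is the average of $h(\cS)$ over all sets $\cS$ of circuits. So Lemmas \ref{lem:trace} and \ref{lem:variance} give $\|B_\eta\|^2\preceq M_\eta$.

As $\E V_r\le V$ and $\E M_r=M$, in both cases $\sum_r\E y_r^2=\sum_r\frac1r\E\|B_{\eta_r}\|^2\preceq\rho$.

Let $Z_r=\exp(i\theta M_r-\theta^2V_r/2)$. We have to compare $\E Z_0$ with $Z_n$. Condition on $\eta_r$ and on the choice of $v$, and put $x=\theta x_r$ and $y=\theta^2y_r/2$. By (\ref{eq:steps}), the conditional mean of $Z_{r-1}-Z_r$ is
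$$e^{i\theta M_r}e^{-\theta^2(V_r-x_r^2)/2}\bigl(\cos x\cosh y-i\sin x\sinh y-e^{-x^2/2}\bigr).$$
The factor in front has modulus at most $e^{-|y|}$. We have $|\cos x-e^{-x^2/2}|\le x^4$, $e^{-|y|}(\cosh y-1)\le y^2$, and $e^{-|y|}|\sinh y|\le|y|$. So the whole expression has modulus at most $x^4+y^2+|xy|=O(|\theta|^3(x_r^2+y_r^2))$. Summing over $r$ and using $V\preceq\rho$ completes the proof.
\end{proof}

So far we have no control over individual probabilities. In even systems it comes from an exact identity. If $v$ is free and $k$ has the parity of $F$, then
\begin{equation}\label{eq:flux}
2\,\E_\eta[\eps_v\one_{F>k}]=\E_\eta[\eps_v(N_v-3)\one_{F=k}]=\E_\eta[\eps_v(N_v-1)\one_{F=k+2}].
\end{equation}
To see this, fix all states other than $\eps_v$. If $N_v$ is the same in both states, then all three expressions vanish. Otherwise $N_v$ takes the values $1$ and $3$. Then all three vanish unless the corresponding values of $F$ are $k$ and $k+2$, in which case they are all equal to the state that gives $N_v=3$.

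\begin{lemma}\label{lem:even}
In an even system with $V>0$, let $p_k=\P(F=k)$. Then, with the convention $0/0=0$,
\begin{equation}\label{eq:fisher}
J:=\sum_k\frac{(p_{k+2}-p_k)^2}{p_{k+2}+p_k}\preceq\frac1V .
\end{equation}
Moreover, for every $k$ that has the parity of $F$,
\begin{equation}\label{eq:iso}
\min\{\P(F<k),\P(F>k)\}^2\preceq(V+1)\,p_k .
\end{equation}
\end{lemma}

\begin{proof}
Consider a restriction with $\alpha=\|\nabla_\eta F\|>0$, and take $c=\nabla_\eta F/\alpha$. By Lemma \ref{lem:variance}, the variables $R=H-\alpha-3L$ and $R'=H-\alpha-L$ have second moments $\preceq1$. Multiplying (\ref{eq:flux}) by $c_v$ and summing over $v$ gives
$$\alpha\bigl(\P_\eta(F=k+2)-\P_\eta(F=k)\bigr)=\E_\eta[R\one_{F=k}]-\E_\eta[R'\one_{F=k+2}].$$
By the Cauchy--Schwarz inequality, the value of $J$ for the conditional distribution satisfies
\begin{equation}\label{eq:Jeta}
J_\eta\le\alpha^{-2}(\E_\eta R^2+\E_\eta R'^2)\preceq\alpha^{-2}.
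\end{equation}

Next we show that $\alpha$ is very likely to be large at some moment of the exposure. Let $S=\sum_r\frac1r\|\nabla_{\eta_r}F\|^2$. The difference $\sum_rx_r^2-S$ is a sum of martingale differences, and its second moment is at most $\sum_r\E x_r^4\le V$. By (\ref{eq:steps}) and $V_0=0$, the difference $\sum_rx_r^2-V$ is also such a sum, with second moment $\sum_r\E y_r^2\preceq V$. Chebyshev's inequality gives $\P(S<V/2)\preceq1/V$.

Stop the exposure as soon as $\|\nabla_{\eta_r}F\|^2\ge V/(2+2\log n)$, or at $r=0$ if this never happens. In the latter case $S<V/2$. The distribution of $F$ is the average of its conditional distributions at the moment of stopping. Since $J$ is a convex function of the distribution and never exceeds $2$, (\ref{eq:Jeta}) implies (\ref{eq:fisher}).

For (\ref{eq:iso}), let $f=\one_{F>k}$. For any restriction and any unit vector $c$, the first equality in (\ref{eq:flux}) and Lemma \ref{lem:variance} give
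$$\langle c,\nabla_\eta f\rangle=\tfrac12\,\E_\eta[(H-3L)\one_{F=k}]\preceq\sqrt{(V_\eta+1)\,\P_\eta(F=k)}.$$
Since $\|\nabla_\eta f\|\le1$, the right-hand side also bounds $\|\nabla_\eta f\|^2$. By (\ref{eq:var}) and the Cauchy--Schwarz inequality, $\Var f\preceq\sqrt{(V+1)p_k}$. Finally, $\Var f\ge\frac12\min\{\P(F<k),\P(F>k)\}$.
\end{proof}

Our last ingredient connects switch systems with graphs whose degrees are arbitrary. Represent each vertex of $G$ by an oriented disk, and give each dart a \emph{position} on the boundary of its disk. Attach a band for each edge, twisted if the sign of the edge is negative. The faces of the resulting embedding correspond to the boundary components of this surface. Detaching one end of a band changes their number by at most $1$. So changing one position or one sign changes the number of faces by at most $2$.

A \emph{partial scheme} prescribes distinct positions for some darts and signs for some edges, including the positive signs on $T$. The remaining \emph{free} positions and signs are chosen independently and uniformly. The scheme is \emph{orientable} if it prescribes that all signs are positive. If no position is prescribed, then the rotation system is uniformly distributed.

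\begin{lemma}\label{lem:network}
Let $F$ be the number of faces in a partial scheme. There is a switch system with $m\le n\le m^{25}$ switches whose number $F'$ of circuits lies in $[1,m+1]$ and can be coupled with $F$ so that $\P(F\ne F')\le m^{-17}$. In particular, the means and the variances of $F$ and $F'$ differ by $O(m^{-15})$. If the scheme is orientable, then $F'\equiv\beta+1\pmod 2$.
\end{lemma}

\begin{proof}
Put a switch with four ports in the middle of the band of each edge. Its two states join the two halves of the band with and without a twist. If the sign is prescribed, both states act in the prescribed way.

Let $D$ be a power of $2$ with $m^{20}\le D<2m^{20}$, and divide the boundary of each disk into $D$ equal arcs. For each dart $x$ with a free position, choose one \emph{slot} in each arc of its disk. All slots are taken distinct from each other and from the prescribed positions. Take a complete binary tree whose leaves are the slots of $x$, and replace its edges by bands, oriented to agree with the disk. The band of $x$ serves as the parent band of the root. At each internal node, glue the parent band, without a twist, to one of the two child bands, and leave the end of the other child band unattached. This choice is a switch with six ports, one on each side of each of the three bands. The wires are the remaining pieces of the boundary.

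In any state, the band of $x$ is led to exactly one of its slots, and this slot is uniformly distributed. Each other slot carries a strip with an unattached end, which does not change the surface up to homeomorphism. So the circuits are the faces of an embedding of $G$, and this embedding is orientable if the scheme is. Couple the two models so that the slot of $x$ lies in the arc that contains the position of $x$. The rotation systems agree unless a free dart shares its arc with another dart. This has probability at most $\binom{2m}{2}/D\le m^{-17}$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}.]
We may assume that $m$ is large. Indeed, finitely many graphs can be accommodated by increasing $C$; for part (a) this uses Duke's theorem. In the two claims below, $X$ is the genus in an arbitrary orientable partial scheme, with mean $\mu$ and variance $\sigma^2$. We put $X'=(\beta+1-F')/2$, where $F'$ is the number of circuits of the even system in Lemma \ref{lem:network}.

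\begin{claim}\label{cl:llt}
The estimate in (b) holds in every orientable partial scheme with $\sigma\ge1$.
\end{claim}

\begin{proof}
The errors in Lemma \ref{lem:network} are negligible, so it suffices to prove the estimate for $X'$, with its own mean $\mu$ and variance $\sigma^2$. Let $q_j=\P(X'=j)$ and $\phi(\theta)=\E e^{i\theta X'}$. By the Cauchy--Schwarz inequality, $\max_jq_j\le\sum_j|q_{j+1}-q_j|\le\sqrt{2J}$. Hence (\ref{eq:fisher}) gives
$$\sum_j(q_{j+1}-q_j)^2\le2J\max_jq_j\preceq\sigma^{-3}.$$
By Parseval's identity, $\int_{-\pi}^\pi\theta^2|\phi(\theta)|^2\,d\theta\preceq\sigma^{-3}$. With $\theta_0=\sigma^{-7/9}$, another application of the Cauchy--Schwarz inequality yields
$$\int_{\theta_0\le|\theta|\le\pi}|\phi(\theta)|\,d\theta\preceq\sigma^{-3/2}\theta_0^{-1/2}=\sigma^{-10/9}.$$
On the other hand, by Lemma \ref{lem:fourier},
$$\int_{|\theta|\le\theta_0}\bigl|\phi(\theta)-e^{i\theta\mu-\theta^2\sigma^2/2}\bigr|\,d\theta\preceq\sigma^2\theta_0^4=\sigma^{-10/9}.$$
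The integral of $e^{-\theta^2\sigma^2/2}$ over $|\theta|\ge\theta_0$ is $O(\sigma^{-10/9})$ as well. The claim follows by Fourier inversion.
\end{proof}

This proves (b). The next claim is the case of (a) in which $j$ is nearest to the mean.

\begin{claim}\label{cl:centre}
If $j$ is an integer with $|\mu-j|\le\frac12$, then $\P(X=k)\preceq\P(X=j)$ for every $k$.
\end{claim}

\begin{proof}
If $\sigma\ge(\log m)^{C_1}$ for a sufficiently large constant $C_1$, then Claim \ref{cl:llt} gives $\P(X=j)\ge0.3/\sigma$ and $\P(X=k)\le0.5/\sigma$.

Otherwise $\sigma\preceq1$, and we show that $\P(X=j)\succeq1$. Let $Y=X'-j$, so that $|\E Y|\le0.6$ and $\E Y^2\preceq1$. By Lemma \ref{lem:network}, it is enough to show that $\P(Y=0)\succeq1$. We may assume that $\P(Y=0)\le0.2$. Then $\E|Y|\ge0.8$, so the positive and the negative part of $Y$ both have mean at least $0.1$. By the Cauchy--Schwarz inequality, both $\P(Y>0)$ and $\P(Y<0)$ are at least $0.01/\E Y^2\succeq1$. Now (\ref{eq:iso}) gives $\P(Y=0)\succeq1$.
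\end{proof}

Finally, we return to the uniformly random orientable embedding of $G$. Suppose that $\mu\le j<k$; the other case of (a) is symmetric. Expose the positions of the darts one at a time, and stop as soon as the conditional mean of $X$ is at least $j-\frac12$. The mean starts at $\mu\le j$, and each step changes it by at most $1$. So if we stop, we have reached a partial scheme $\Pi$ whose mean is within $\frac12$ of $j$. If $X=k$, then we do stop. By Claim \ref{cl:centre},
$$\P(X=k)=\E\bigl[\one_{\rm stop}\,\P(X=k\mid\Pi)\bigr]\preceq\E\bigl[\one_{\rm stop}\,\P(X=j\mid\Pi)\bigr]\le\P(X=j).$$
This proves (a).
\end{proof}

\section{Exact unimodality on nonorientable surfaces}

The polylogarithmic loss in Theorem \ref{thm:main} comes from partial schemes of small variance. When edges may be twisted, the exposure can be arranged so that a scheme with many faces always has a large variance. The same arrangement gives enough smoothness to compare consecutive terms exactly.

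Start with the partial scheme that prescribes only the signs on $T$, and expose all positions one at a time. After that, only the four-port switches on the edges remain. Define the \emph{port graph} to consist of their ports, the wires, the matchings of the edges whose signs are prescribed, and all six pairs of ports within each free switch. At this moment the port graph is connected. Indeed, cutting all bands outside $T$ in the middle leaves a disk, whose boundary passes through every port.

A free edge is \emph{blocked} if prescribing one of its two signs would disconnect the port graph. As long as there is a free edge that is not blocked, we expose the sign of the first such edge in some fixed order. Thus the port graph stays connected. The partial schemes that occur during this process are called \emph{admissible}, and those at which it ends are called \emph{terminal}.

\begin{lemma}\label{lem:terminal}
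In a terminal scheme with $K$ free edges, $F-1$ has the binomial distribution with parameters $K$ and $\frac12$. At most one of the $2^K$ embeddings is orientable, and if there is one, it has $K+1$ faces.
\end{lemma}

\begin{proof}
Let $v$ be a free switch, and delete the six pairs within $v$ from the port graph. In any state of the other switches, two paths of the remaining graph join the four ports of $v$ in pairs. So this graph has at most two components. Since $v$ is blocked, it has exactly two, and therefore the pairing does not depend on the other states. The disconnecting sign of $v$ is the one whose matching equals this pairing. It gives $N_v=2$, while the other sign gives $N_v=1$. By (\ref{eq:local}), $F$ is a constant plus the number of free edges that have their disconnecting sign.

Now give the free edges their other signs, one at a time. At each step, the two paths and the chosen matching form a single cycle through the four ports, so the port graph remains connected. In the end there is just one circuit. So the constant is $1$.

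Only the choice with all signs positive can be orientable. Suppose that it is, and that some free edge has the same face on both sides. This face traverses the edge in opposite directions, so twisting the edge leaves it a single face. Then $N_v=1$ in both states, which is impossible. Hence every free edge has its disconnecting sign, and $F=K+1$.
\end{proof}

For an admissible scheme, let $M$ and $V$ be the mean and the variance of its number $F$ of faces. Continuing the process to its end shows that $F-1$ is a mixture of binomial variables with a random parameter $K$. Here $\E K=2(M-1)$ and $V\ge\E K/4$. Together with Lemmas \ref{lem:variance} and \ref{lem:network}, this gives
\begin{equation}\label{eq:MV}
\tfrac12(M-1)\le V\preceq M .
\end{equation}

We treat both sequences in Theorem \ref{thm:nonor} at once. Let $p_k$ denote either the probability that $F=k$, or the probability that $F=k$ and the embedding is nonorientable. Put $d_k=p_{k+1}-p_k$.

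\begin{lemma}\label{lem:central}
There is a constant $C_2$ such that, for large $m$, every admissible scheme with $M\ge(\log m)^{C_2}$ has the following properties:
\begin{itemize}
\item[(1)] If $|k-M|\le0.55\sqrt M$, then $d_{k+1}<d_k$.
\item[(2)] If $0.45\sqrt M\le|k-M|\le0.55\sqrt M$, then $d_k$ has the sign of $M-k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\E e^{i\theta F}$ and $\theta_0=M^{-11/24}$. We first bound $\phi$ away from the origin.

\begin{claim}\label{cl:decay}
If $\theta_0\le|\theta|\le\pi$, then $|\phi(\theta)|=O(M^{-10})$.
\end{claim}

\begin{proof}
Put $s=\theta_0^2/5$. Consider the switch system of Lemma \ref{lem:network}, and let $M_r$ be the conditional mean of $F'$ given $\eta_r$. For $0\le t\le s$, we use (\ref{eq:steps}), the inequality $\cosh x\le1+x^2$ for $|x|\le1$, and Lemma \ref{lem:variance} to get
$$\E\bigl[e^{-tM_{r-1}}\mid\eta_r\bigr]\le e^{-tM_r}\Bigl(1+\frac{t^2}{r}\|\nabla_{\eta_r}F'\|^2\Bigr)\le\exp\Bigl(-\Bigl(t-\frac{C_0s^2\log n}{r}\Bigr)M_r\Bigr).$$
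We apply this for $r=1,\dots,n$ in turn, starting with $t=s$. In total, $t$ decreases by at most $2C_0s^2\log^2n$, which is at most $s/2$ if $C_2$ is large. Thus $\E e^{-sF'}\le e^{-s\E F'/2}$.

Next, $\cos(\theta_0/2)\le1-s/2\le(1+e^{-s})/2$. By the binomial representation,
$$|\phi(\theta)|\le\E\cos(\theta_0/2)^K\le\E\Bigl(\frac{1+e^{-s}}{2}\Bigr)^K=\E e^{-s(F-1)}\le e^s\bigl(e^{-s\E F'/2}+m^{-17}\bigr).$$
The claim follows, because $sM=M^{1/12}/5$ and $M\le m+1$.
\end{proof}

For $|\theta|\le\theta_0$, Lemmas \ref{lem:fourier} and \ref{lem:network} and (\ref{eq:MV}) give
$$\bigl|\phi(\theta)-e^{i\theta M-\theta^2V/2}\bigr|\preceq M|\theta|^3+m^{-15}.$$
Let $\gamma$ be the normal density with mean $M$ and variance $V$, and let $\Delta$ be the forward difference operator. In the Fourier inversion formula, $\Delta^j$ introduces the factor $(e^{-i\theta}-1)^j$, whose modulus is at most $|\theta|^j$. By (\ref{eq:MV}), the Gaussian integral over $|\theta|\ge\theta_0$ is $O(M^{-10})$. Together with Claim \ref{cl:decay}, this shows that for $j=1,2$,
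\begin{equation}\label{eq:diff}
|\Delta^jp_k-\Delta^j\gamma(k)|\preceq M\theta_0^{\,j+4}\le M^{-(j+1)/2-1/4}.
\end{equation}
This holds for both meanings of $p_k$. Indeed, the scheme has at least $\E K=2M-2$ free signs, so the embedding is orientable with probability at most $2^{2-2M}$.

If $|k-M|\le0.55\sqrt M$, then by (\ref{eq:MV}) the interval $[k,k+2]$ lies within $0.8\sqrt V$ of $M$. On this interval, $-\gamma''\succeq V^{-3/2}\succeq M^{-3/2}$. If also $|k-M|\ge0.45\sqrt M$, then on the same interval $\gamma'$ has the sign of $M-k$, and $|\gamma'|\succeq\sqrt M\,V^{-3/2}\succeq M^{-1}$. For large $C_2$, these quantities exceed the errors in (\ref{eq:diff}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonor}.]
For bounded $m$ the statement is empty once $C$ is large, so let $m$ be large. Let $M$, $p_k$ and $d_k$ refer to the initial scheme, which is a uniformly random embedding of $G$. By Euler's formula, it suffices to prove that the sequence $p_k$, for $k\ge k_0:=2(\log m)^{C_2}$, is unimodal. Fix $k\ge k_0$ and put $\delta=\frac12\sqrt k$.

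Suppose first that $M\le k-\delta$. We claim that $d_k\le0$. Run the exposure process, and stop as soon as the conditional mean of $F$ is at least $k-\delta$ or the scheme is terminal. Then $d_k$ is the average of the corresponding differences in the schemes at which we stop. Each step changes the mean by at most $2$. So if the mean has reached $k-\delta$, it lies in $[k-\delta,k-\delta+2]$, and the difference is negative by Lemma \ref{lem:central}(2). Otherwise we are in a terminal scheme with $1+K/2<k$. There the difference is nonpositive, since a binomial distribution decreases beyond its mean. By Lemma \ref{lem:terminal}, discarding an orientable embedding only removes the last term of this distribution, which does not affect the conclusion.

Suppose next that $M\ge k+\delta$. In the same way, we stop when the mean is at most $k+\delta$ or the scheme is terminal. In the first case the difference is positive by Lemma \ref{lem:central}(2). In the second case $K>2k$, so the difference is nonnegative and does not involve the last term. Hence $d_k\ge0$.

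The remaining values of $k\ge k_0$, those with $|k-M|<\frac12\sqrt k$, form an interval that lies between the two ranges just considered. On this interval $d_k$ is decreasing, by Lemma \ref{lem:central}(1) applied to the initial scheme. Consequently, a negative difference is never followed by a positive one, and the sequence is unimodal.
\end{proof}

\section{In conclusion}

We have not settled Conjecture \ref{conj:unimodal}. In the orientable case, changing a switch changes the number of faces by $0$ or $\pm2$, and we have no counterpart of Lemma \ref{lem:terminal}. The identity (\ref{eq:flux}) is enough for a local limit theorem, but it does not determine the sign of a difference of consecutive terms. We expect that Theorem \ref{thm:main}(b) can be refined to second differences, and that a large variance is all that is needed.

\begin{conjecture}
There is a constant $\sigma_0$ such that, for every graph with $\sigma\ge\sigma_0$, the genus sequence is log-concave at all indices $g$ with $|g-\mu|\le\sigma$.
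\end{conjecture}

Theorem \ref{thm:nonor} leaves out the embeddings with very few faces. If the average number of faces is below the cutoff, then the omitted terms may contain the mode. We see no reason for them to behave differently from the others.

\begin{conjecture}
The sequences $(\tilde a_g(G))_{g\ge1}$ and $(e_g(G))_{g\ge0}$ are unimodal for every connected graph $G$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AKN87} M. Aizenman, H. Kesten, and C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{Bo82} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{CFGZ25} Y. Chen, W. Fang, Z. Gao, and J. Zhang, Asymptotic normality of embedding distributions of some families of graphs, arXiv:2507.15751.

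\bibitem{ChGr18} Y. Chen and J. L. Gross, An Euler-genus approach to the calculation of the crosscap-number polynomial, \emph{J. Graph Theory} 88 (2018), 80--100.

\bibitem{CY26a} Y. Chen and Y. Yang, On the asymptotic normality and unimodality of genus distributions of wheels, arXiv:2608.05584.

\bibitem{CY26b} Y. Chen and Y. Yang, Density of zeros of genus polynomials in the complex plane, arXiv:2612.07021.

\bibitem{DKL04} V. H. de la Pe\~na, M. J. Klass, and T. L. Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, \emph{Ann. Probab.} 32 (2004), 1902--1933.

\bibitem{Du66} R. A. Duke, The genus, regional number, and Betti number of a graph, \emph{Canad. J. Math.} 18 (1966), 817--822.

\bibitem{GrFu87} J. L. Gross and M. L. Furst, Hierarchy for imbedding-distribution invariants of a graph, \emph{J. Graph Theory} 11 (1987), 205--220.

\bibitem{GRT89} J. L. Gross, D. P. Robbins, and T. W. Tucker, Genus distributions for bouquets of circles, \emph{J. Combin. Theory Ser. B} 47 (1989), 292--306.

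\bibitem{Hu20} T. Hutchcroft, Locality of the critical probability for transitive graphs of exponential growth, \emph{Ann. Probab.} 48 (2020), 1352--1371.

\bibitem{LV83} M. Las Vergnas, Le polyn\^ome de Martin d'un graphe eul\'erien, \emph{Ann. Discrete Math.} 17 (1983), 397--411.

\bibitem{Ma77} P. Martin, \emph{\'Enum\'erations eul\'eriennes dans les multigraphes et invariants de Tutte--Grothendieck}, Thesis, Grenoble, 1977.

\bibitem{Mo24} B. Mohar, Strong log-convexity of genus sequences, arXiv:2405.10854.

\bibitem{MT01} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{RR15} A. R\"ollin and N. Ross, Local limit theorems via Landau--Kolmogorov inequalities, \emph{Bernoulli} 21 (2015), 851--880.

\bibitem{ZPC21} J. Zhang, X. Peng, and Y. Chen, Limits for embedding distributions, \emph{Adv. in Appl. Math.} 127 (2021), 102175.

\end{thebibliography}

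\end{document}
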